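\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}
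\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\np}{|\Phi^+|}

\begin{document}

\title[Local cohomology of invariants and covariants]{Local cohomology of rings of invariants and modules of covariants in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the complex numbers, the rings of invariants and modules of covariants of the classical groups are direct summands of free modules over a polynomial ring, and for this reason their local cohomology modules have finitely many associated primes.
In characteristic $p$ the splitting is lost, and the known substitute, a classification of Frobenius summands, is available only in small rank.
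We prove the finiteness in every rank, for every ideal and every module of covariants, provided that $p$ exceeds an explicit constant depending only on the number of vectors and covectors.

This is an instance of a general theorem.
For each connected reductive group $G$ there is an explicit integer $\kappa(G)$ such that, when $p>\kappa(G)$, Huneke's finiteness problem has a positive answer for all equivariant modules on all affine spherical $G$-varieties.
The associated primes lie in a finite set which does not depend on the module.
The proof combines a bound on composition multiplicities for Frobenius kernels with a Wronskian argument.
It also applies to the exceptional Hermitian symmetric pairs, and to determinantal rings in mixed characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper has two parts.
In the first (Sections~\ref{sec:kernels}--\ref{sec:spherical}) we prove a finiteness theorem for local cohomology on spherical varieties in positive characteristic.
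In the second (Sections~\ref{sec:classical}--\ref{sec:beyond}) we apply it to the invariants and covariants of each classical group, and then to the exceptional Hermitian symmetric pairs and to rings of mixed characteristic.
All of our finiteness results require the characteristic to exceed an explicit bound.
The bound depends on a root system, but not on the variety, the module, or the ideal; we do not settle the finitely many primes below it.
The overview that follows describes the earlier work on each topic, and then what is added here.

\subsection{Classical invariant theory and Huneke's problem}

Let $H$ be a classical group over an algebraically closed field $k$, acting on a direct sum $W$ of vectors and covectors.
For each $H$-module $U$, the \emph{module of covariants} $(k[W]\otimes U)^H$ is a module over the ring of invariants $R=k[W]^H$.
For the general linear, orthogonal, and symplectic groups, $R$ is a generic determinantal, symmetric determinantal, or Pfaffian ring~\cite{DCP}.
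For $k=\C$, Erickson and Hunziker~\cite{EH} gave Stanley decompositions of these rings, and of many modules of covariants, in terms of lattice paths.
A notable feature of their work is that the modules which fail to be Cohen--Macaulay still admit a finite and uniform description.

The failure of the Cohen--Macaulay property is measured by local cohomology, and one would like to know whether the local cohomology of these modules is similarly under control.
The basic question of this kind is Huneke's~\cite[Problem~4]{Hu}: for an ideal $I$ and a module $M$, is the set of associated primes
\[
\Ass_R H^i_I(M)
\]
finite?
If so, then in particular the support of $H^i_I(M)$ is closed.
The answer is positive when $M=R$ is a regular ring of characteristic $p$ (Huneke--Sharp~\cite{HS}) or a regular affine algebra of characteristic zero (Lyubeznik~\cite{Ly93}).
It is negative in general (Singh~\cite{Si}, Katzman~\cite{Ka}), even for $F$-regular hypersurfaces (Singh--Swanson~\cite{SS}), and the support need not be closed (Bhatt--Ma~\cite{BM}).

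In characteristic zero, a module of covariants is a direct summand of $k[W]\otimes U$, so finiteness is inherited from the polynomial ring; this is the argument of N\'u\~nez-Betancourt~\cite{NB}.
In characteristic $p$ it breaks down.
Indeed, Hochster, Jeffries, Pandey, and Singh~\cite{HJPS} showed that the inclusion $R\subseteq k[W]$ of a determinantal, Pfaffian, or Pl\"ucker ring never splits unless $R$ is regular or $H$ is linearly reductive.

\subsection{Frobenius summands and Frobenius kernels}

The usual replacement for a splitting is the \emph{finite $F$-representation type} (FFRT) of Smith and Van den Bergh~\cite{SV}, which asks that only finitely many indecomposable modules occur as summands of the Frobenius pushforwards of $R$.
This property implies a positive answer to Huneke's problem, by work of Takagi--Takahashi~\cite{TT}, Hochster--N\'u\~nez-Betancourt~\cite{HNB}, and Dao--Quy~\cite{DQ}.
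It is, however, very hard to verify.
Raedschelders, \v{S}penko, and Van den Bergh~\cite{RSV} established it for the $\SL_2$-invariants of $n$ vectors when $p\geq\max\{n-2,3\}$, and their result descends to generic determinantal rings of rank two (see Lyle~\cite{Lyle}).
These are the closest earlier results.
We know of none that applies to determinantal rings of arbitrary rank.

\noindent \emph{\textbf{New results:}}
We do not classify Frobenius summands, and we make no claim about FFRT.
Instead we use the Frobenius kernels $G_c$ of a group of symmetries of the ring.
In Proposition~\ref{prop:mult} we show that, in the part of a spherical algebra whose weights have size $O(p^c)$, each simple $G_c$-module occurs only $O(\kappa^c)$ times, with $\kappa$ independent of $p$.
In Proposition~\ref{prop:wronskian} we show that a cyclic module over the differential operators of level $c$ gives rise to only finitely many prime annihilators, as long as it needs fewer than $p^c$ generators over the polynomial ring.
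The two statements can be combined when $\kappa<p$.

\subsection{Spherical varieties}

Let $G$ be a connected reductive group, with Weyl group $\WW$, positive roots $\Phi^+$, and $\rho=\frac12\sum_{\al\in\Phi^+}\al$.
An irreducible $G$-variety is \emph{spherical} if a Borel subgroup has a dense orbit on it; we do not require normality.
We define
\begin{equation}\label{eq:kappa}
\kappa(G)\coloneqq |\WW|\cdot 2^{\sigma(G)},\qquad
\sigma(G)\coloneqq\sum_{\al\in\Phi^+}\big(\langle\rho,\al^\vee\rangle-1\big).
\end{equation}
This number is multiplicative on products and equals $1$ for a torus, and $\kappa(\GL_n)=n!\,2^{\binom n3}$.

\noindent \emph{\textbf{New results:}}
Our main result is Theorem~\ref{thm:main}, which has the following consequence (Corollary~\ref{cor:lc}).
\begin{quote}
\emph{Let $A$ be the coordinate ring of an affine spherical $G$-variety in characteristic $p>\kappa(G)$.
For every ideal $I\subseteq A$ there is a finite set $\Sigma_I\subseteq\Spec A$ such that
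\[
\Ass_A H^i_I(M)\subseteq\Sigma_I
\]
for all $i$ and all $G$-equivariant $A$-modules $M$.}
\end{quote}
We stress that $I$ is arbitrary: it need not be homogeneous or stable under any part of $G$.
Nor is anything assumed about the singularities of $A$ or the depth of $M$.

\subsection{Modules of covariants}

The action of a classical group $H$ on $m$ covectors and $n$ vectors commutes with an action of $\GL_m\times\GL_n$.
Up to a twist by a character, this is the action of the group called $K$ in the Howe duality setting of~\cite{EH}.
It plays the role of $G$ above.

\noindent \emph{\textbf{New results:}}
In Theorem~\ref{thm:classical} we answer Huneke's problem positively for all modules of covariants of $\GL(V)$, $\SL(V)$, $\Or(V)$, $\SO(V)$, and $\Sp(V)$, Cohen--Macaulay or not, when $p>\kappa(G)$.
The bound does not depend on $\dim V$ or on the type $U$.
In Corollary~\ref{cor:det} we deduce the same for generic, symmetric, and Pfaffian determinantal rings of every rank, over any field of such a characteristic.

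\subsection{Beyond classical groups and beyond fields}

Determinantal varieties are the classical cases of the $K$-orbit closures attached to Hermitian symmetric pairs; over $\C$, their coordinate rings carry the Wallach representations.
They are also defined over $\Z$.
For smooth $\Z$-algebras, Huneke's problem was solved by Bhatt, Blickle, Lyubeznik, Singh, and Zhang~\cite{BBLSZ}, using the fact that differential operators lift from characteristic $p$.
Jeffries and Singh~\cite{JS} showed that this lifting fails for determinantal hypersurfaces.

\noindent \emph{\textbf{New results:}}
Corollary~\ref{cor:hermitian} covers all Hermitian symmetric pairs, including those of types $\mathsf E_6$ and $\mathsf E_7$.
Moreover, Theorem~\ref{thm:main} only requires stability under operators coming from the group, and these do lift.
We thereby obtain finiteness for determinantal rings over the localization $\Z_{(p)}$, when $p>\kappa(G)$ (Corollary~\ref{cor:Zp}).

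\section{Frobenius kernels and composition multiplicities}\label{sec:kernels}

\subsection{Notation}\label{sub:notation}

Throughout, $k$ is algebraically closed of characteristic $p$, and $G$ is a connected reductive group over $k$.
All $G$-modules are rational.
Passing to a central cover changes neither $\kappa(G)$ nor the validity of the hypotheses in this paper, so we assume that $G$ is the product of a simply connected semisimple group and a torus.
Our reference for the facts in this section is Jantzen's book~\cite{Ja}.

Let $T$ be a maximal torus with weight lattice $X$.
Let $B=TU^-$ be the Borel subgroup of the negative roots, and let $U^+$ be opposite to $U^-$.
We write $\nabla(\la)=\Ind_B^G\la$, which is zero unless $\la$ is dominant, and we write $L(\la)$ for the simple module of highest weight $\la$.
Fix a $\WW$-invariant Euclidean norm on $X\otimes\mathbb R$.
We say that a $G$-module has \emph{radius} $\leq r$ if all of its weights have norm $\leq r$.

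Let $G_c$ be the $c$th Frobenius kernel.
A $G_c$-module is the same as a module over the finite-dimensional algebra $\Dist(G_c)=k[G_c]^*$, and $\Dist(G)=\bigcup_c\Dist(G_c)$.
Extend the fundamental weights to a basis of $X$ by characters of the central torus, and let $X_c$ be the set of weights whose coordinates lie in $\{0,\dots,p^c-1\}$.
The $L(\mu)$ with $\mu\in X_c$ represent the simple $G_c$-modules, and
\begin{equation}\label{eq:steinberg}
L(\mu_0+p\mu')\cong L(\mu_0)\otimes L(\mu')^{[1]},\qquad \mu_0\in X_1,\ \mu'\in X_{c-1},
\end{equation}
where $[1]$ denotes the Frobenius twist~\cite[II.3.15--16]{Ja}.
The Steinberg module $\St_c=L((p^c-1)\rho)$ is projective over $G_c$~\cite[II.10.2]{Ja}.
We write $[V:L]$ for the multiplicity of a simple $G_c$-module $L$ in a $G_c$-composition series of $V$.

\subsection{Projective modules and folded paths}

Let $\delta_c$ be the largest dimension of an indecomposable projective $G_c$-module.
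By duality, this is also the largest dimension of an indecomposable injective $G_c$-module.
It is known that the lengths of the indecomposable projective $G_1$-modules are bounded independently of $p$; see for instance~\cite{CPS}.
We give a proof of the version we need, in order to have an explicit constant.

For $\nu\in X$, let $Z[\nu]$ be the baby Verma $G_1T$-module of highest weight $\nu-\rho$; it has dimension $p^{\np}$.
Let $Q[\nu]$ be its projective cover.
The affine Weyl group $\WW_p=\WW\ltimes p\Z\Phi$ acts by isometries on $X\otimes\mathbb R$, with fundamental alcove
\[
C=\{\xi\mid 0<\langle\xi,\al^\vee\rangle<p\text{ for all }\al\in\Phi^+\}.
\]
We use the following facts~\cite[II.6.2--3, II.9.22, II.11.3--4, II.11.10]{Ja}.
\begin{enumerate}
\item Each finite-dimensional projective $G_1T$-module is filtered by modules $Z[\nu]$, and the factors are determined by its character.
The module $Q[\nu]$ has the factor $Z[\nu]$, and its other factors $Z[\nu']$ satisfy $\nu'>\nu$.
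The module $Z[0]$ is projective.
\item As $\nu$ ranges over representatives of $X/pX$, the $Q[\nu]$ restrict to the indecomposable projective $G_1$-modules.
\item For weights $\eta,\eta'\in\overline C$, the translation functor $T_\eta^{\eta'}$ is exact and preserves projectives.
For $w\in\WW_p$, it takes $Z[w\eta]$ to a module filtered by the $Z[wx\eta']$, where $x$ ranges over $\Stab(\eta)/(\Stab(\eta)\cap\Stab(\eta'))$.
\item If $p$ is at least the Coxeter number of each simple factor, then $\rho\in C$, and each wall of $C$ contains a weight of $\overline C$ lying on no other wall.
\end{enumerate}
The hypothesis in (4) holds when $p>\kappa(G)$, since $\kappa(G)\geq|\WW|$.
For the reflection $s$ in a wall of $C$, let $\Theta_s$ denote translation from $\rho$ to that wall and back.
By (3), it replaces each factor $Z[w\rho]$ by the two factors $Z[w\rho]$ and $Z[ws\rho]$.

\begin{lemma}\label{lemma:delta1}
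If $p>\kappa(G)$, then $\delta_1\leq\kappa(G)\,p^{\np}$.
\end{lemma}

\begin{proof}
By (2), it suffices to bound $\dim Q[\nu]$ when $-p<\langle\nu,\al^\vee\rangle\leq0$ for every simple root $\al$.
Choose a point $\xi$ close to $\nu$ and in general position, so that $\xi$ lies in an alcove whose closure contains $\nu$, and the segment $(0,\xi]$ crosses the reflecting hyperplanes one at a time.
Let the alcoves that it meets be $w_0C,\dots,w_\ell C$, where $w_0\in\WW$ and $w_i=w_0s_1\cdots s_i$, with each $s_i$ the reflection in a wall of $C$.
For each $\al\in\Phi^+$ we have $|\langle\xi,\al^\vee\rangle|<p\langle\rho,\al^\vee\rangle$, so the segment crosses at most $\langle\rho,\al^\vee\rangle-1$ hyperplanes orthogonal to $\al$.
Hence $\ell\leq\sigma(G)$.

Put $\nu_0=w_\ell^{-1}\nu\in\overline C$ and $\xi_0=w_\ell^{-1}\xi\in C$.
The module
\[
P=T_\rho^{\nu_0}\,\Theta_{s_\ell}\cdots\Theta_{s_1}\,T_0^\rho\,Z[0]
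\]
is projective.
It has $|\WW|2^\ell\leq\kappa(G)$ factors, namely the $Z[xs_1^{e_1}\cdots s_\ell^{e_\ell}\nu_0]$ with $x\in\WW$ and $e_i\in\{0,1\}$.
One of them is $Z[\nu]$.

We claim that every factor $Z[\nu']$ of $P$ satisfies $\|\nu'\|\leq\|\nu\|$.
Fix $x$ and the $e_i$, and put $y_i=xs_1^{e_1}\cdots s_i^{e_i}$.
Apply the isometry $y_iw_i^{-1}$ to the piece of the segment $[0,\xi]$ lying in $w_i\overline C$.
If $z$ is the common point of the pieces $i-1$ and $i$, then $w_{i-1}^{-1}z=w_i^{-1}z$ is fixed by $s_i$.
Therefore the images of the pieces form a continuous path from $0$ to $y_\ell\xi_0$, of length $\|\xi\|$.
It follows that
\[
\|y_\ell\nu_0\|\leq\|y_\ell\xi_0\|+\|\xi-\nu\|\leq\|\nu\|+2\|\xi-\nu\|.
\]
The norms of weights form a discrete set, so the claim holds once $\xi$ is close enough to $\nu$.

Now $Z[\nu]$ is a factor of some indecomposable summand $Q[\nu']$ of $P$.
By (1), $\nu'=\nu-\gamma$ for a sum $\gamma$ of positive roots, and $Z[\nu']$ is a factor of $P$.
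Since $\nu$ is antidominant, $\|\nu'\|^2\geq\|\nu\|^2+\|\gamma\|^2$.
The claim forces $\gamma=0$, and so $Q[\nu]$ is a summand of $P$.
\end{proof}

The passage to higher Frobenius kernels is standard.

\begin{lemma}\label{lemma:deltac}
We have $\delta_c\leq\delta_1^{\,c}$ for all $c\geq1$.
\end{lemma}

\begin{proof}
Let $c\geq 2$, and let $J$ be the injective hull over $G_c$ of $L(\mu_0+p\mu')$, where $\mu_0\in X_1$ and $\mu'\in X_{c-1}$.
For $\mu\in X_1$ and a $G_c/G_1$-module $E$, we have
\[
\Hom_{G_c/G_1}\big(E,\Hom_{G_1}(L(\mu),J)\big)=\Hom_{G_c}(L(\mu)\otimes E,J).
\]
This is exact in $E$, and for simple $E$ it is computed by~\eqref{eq:steinberg}.
Thus $\Hom_{G_1}(L(\mu),J)$ is zero for $\mu\neq\mu_0$, while for $\mu=\mu_0$ it is an indecomposable injective module over $G_c/G_1\cong G_{c-1}$.
Hence the $G_1$-socle of $J$ has length at most $\delta_{c-1}$.
Since $J$ is injective over $G_1$, we obtain $\dim J\leq\delta_1\delta_{c-1}$.
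\end{proof}

\subsection{Multiplicities in spherical algebras}

By a \emph{spherical $G$-algebra} we mean the coordinate ring $A$ of an affine spherical $G$-variety.
Two nonzero $U^+$-invariants of the same weight in $A$ are proportional, because their ratio is constant on the dense $TU^+$-orbit.
The next proposition is the only place where we use this property.
The filtration in its proof is that of Popov and Grosshans; see~\cite{Gr}.

\begin{prop}\label{prop:mult}
Suppose that $p>\kappa(G)$.
Let $A$ be a spherical $G$-algebra, let $E$ be a finite-dimensional $G$-module, and let $a>0$.
There is a constant $C_0$ with the following property.
For every $c\geq1$, every finite-dimensional $G$-submodule $V\subseteq A$ of radius $\leq ap^c$, and every simple $G_c$-module $L$, we have
\[
[E\otimes V:L]\leq C_0\,\kappa(G)^c.
\]
\end{prop}

\begin{proof}
Put $q=p^c$.
All constants below are independent of $c$, $V$, and $L$.

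Choose a total order $\preceq$ on $X$ refining the dominance order.
Let $V_{\preceq\la}$ be the largest submodule of $V$ whose weights are all $\preceq\la$, and define $V_{\prec\la}$ likewise.
The $\la$-weight space of $V_{\preceq\la}$ consists of $U^+$-invariants, so it has dimension at most one.
The projection onto this weight space is $B$-linear, and by Frobenius reciprocity it induces a map $V_{\preceq\la}\to\nabla(\la)$ with kernel $V_{\prec\la}$.
Thus $V$ is filtered by submodules of $\nabla(\la)$, for distinct weights $\la$ of norm $\leq aq$.
Since induction is left exact, $E\otimes\nabla(\la)=\Ind_B^G(E\otimes\la)$ is in turn filtered by submodules of the $\nabla(\la+\eta)$, where $\eta$ ranges over the weights of $E$ with multiplicity.
For a suitable constant $a'$ we therefore have
\begin{equation}\label{eq:m1}
[E\otimes V:L]\leq\dim E\cdot\sum_{\|\la\|\leq a'q}[\nabla(\la):L].
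\end{equation}

Let $Z'(\la)=\Ind_B^{G_cB}\la$.
Its restriction to $G_c$ is $\Ind_{B_c}^{G_c}\la$, which depends only on the class of $\la$ in $X/qX$.
Its weights are the $\la-\sum_{\al\in\Phi^+}n_\al\al$ with $0\leq n_\al<q$, and its composition factors over $G_cB$ have the form $L(\mu)\otimes q\nu$, with $\mu\in X_c$ and $\nu\in X$.
Moreover,
\[
\Ind_{G_cB}^GZ'(\la)=\nabla(\la),\qquad
\Ind_{G_cB}^G\big(L(\mu)\otimes q\nu\big)=L(\mu)\otimes\nabla(\nu)^{[c]};
\]
see~\cite[II.9.1--2, II.9.6, II.9.13]{Ja}.
If $\|\la\|\leq a'q$, then the weights $\nu$ that occur have bounded norm, since $\mu+q\nu$ is a weight of $Z'(\la)$.
Thus $\dim\nabla(\nu)\leq C_1$ for a constant $C_1$, and left exactness gives
\begin{equation}\label{eq:m2}
[\nabla(\la):L]\leq C_1\,[Z'(\la):L].
\end{equation}

Finally, let $P$ be the projective cover of $L$ over $G_c$.
It is free over the local algebra $\Dist(U_c^-)$, which has dimension $q^{\np}$.
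Hence
\begin{equation}\label{eq:m3}
\sum_{\la\in X/qX}[Z'(\la):L]
=\sum_{\la\in X/qX}\dim\Hom_{B_c}(P,\la)
=\dim\Hom_{U^-_c}(P,k)
=\frac{\dim P}{q^{\np}}\leq\kappa(G)^c,
\end{equation}
by Lemmas~\ref{lemma:delta1} and~\ref{lemma:deltac}.
Each class in $X/qX$ has a bounded number of representatives of norm $\leq a'q$.
The result follows from~\eqref{eq:m1}, \eqref{eq:m2}, and~\eqref{eq:m3}.
\end{proof}

\section{Differential operators and Wronskians}\label{sec:wronskian}

\subsection{Operators of finite level}\label{sub:level}

Let $S=k[t_1,\dots,t_n]$.
For $q=p^c$, let $S^q$ be the subring of $q$th powers, and set
\[
D_c\coloneqq\End_{S^q}(S),\qquad D\coloneqq\bigcup_cD_c.
\]
The ring $D_c$ is generated by $S$ and the Hasse derivatives $\partial_{t_j}^{(r)}$ with $r<q$, where $\partial_t^{(r)}t^i=\binom ir t^{i-r}$.
Its center is $S^q$.
Each $g\in S$ has a unique expansion
\[
g=\sum_{b\in\{0,\dots,q-1\}^n}t^b\,\pi_b(g),\qquad\pi_b(g)\in S^q,
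\]
and the operators $\pi_b$ belong to $D_c$.

\begin{lemma}\label{lemma:generators}
Let $V$ be a finite-dimensional vector space, and let $z\in V[t]=V\otimes S$ have degree $<dq$ in each variable.
Then $D_cz$ is generated as an $S$-module by at most $d^n\dim V$ elements.
\end{lemma}

\begin{proof}
The module $\sum_bS\pi_b(z)$ contains $z$ and is contained in $D_cz$.
It is stable under $D_c$, since each $\pi_b(z)$ lies in $V\otimes S^q$.
Hence it equals $D_cz$.
The $\pi_b(z)$ have degree $<d$ in each $t_j^q$, so they span a vector space of dimension at most $d^n\dim V$.
\end{proof}

We will also need Hasse derivatives in other coordinates.
Suppose that the differentials of $u_1,\dots,u_n\in S_g$ form a basis of $\Omega_{S_g/k}$, so that the $u_i$ define an \'etale map to affine space.
Then the operators $\partial_{u_i}^{(r)}$ extend uniquely to $S_g$.
They commute with each other and with multiplication by $u_j$ for $j\neq i$, and they satisfy the Leibniz rule.
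For $r<q$ they lie in the localization $(D_c)_{g^q}$, and so they act on $E_g$ for every $D_c$-module $E$.
By a \emph{monic operator of order $r$ in $u_i$} we mean an operator
\[
P=\partial_{u_i}^{(r)}+\sum_{j<r}g_j\,\partial_{u_i}^{(j)},\qquad g_j\in S_g,\quad 0\leq r<q.
\]

\begin{lemma}\label{lemma:monic}
Let $P$ be monic of order $r$ in $u_i$.
If $h\in S_g$ and $z\in E_g$ satisfy $hz=0$, then
\[
h^rPz=(-\partial h/\partial u_i)^r\,z.
\]
\end{lemma}

\begin{proof}
Since $hz=0$, we have $h^rPz=\big((\ad h)^rP\big)z$.
By the Leibniz rule, $[h,\partial_{u_i}^{(j)}]$ equals $-(\partial h/\partial u_i)\,\partial_{u_i}^{(j-1)}$ plus terms of lower order.
Hence $(\ad h)^rP=(-\partial h/\partial u_i)^r$.
\end{proof}

\subsection{A finiteness criterion}

\begin{dfn}
Let $z$ be an element of a $D_c$-module.
We write $\Sigma_c(z)$ for the set of prime ideals of $S$ of the form $\Ann_S(\bar z)$, where $\bar z$ is the image of $z$ in a quotient of the $D_c$-module $D_cz$.
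\end{dfn}

The following criterion rests on a linear dependence among Hasse derivatives, as in the Wronskians of St\"ohr and Voloch~\cite{StV}.
The comparison of growth rates for which we will use it is in the spirit of the treatment of holonomic modules by Bavula~\cite{Ba} and Lyubeznik~\cite{Ly11}.

\begin{prop}\label{prop:wronskian}
If $D_cz$ is generated as an $S$-module by fewer than $q=p^c$ elements, then $\Sigma_c(z)$ is finite.
\end{prop}

\begin{proof}
Put $E=D_cz$, and suppose that $\Sigma_c(z)$ is infinite.
Choose a closed subset of $\Spec S$ which is minimal among those containing infinitely many elements of $\Sigma_c(z)$.
It is irreducible, say equal to $V(\fq)$.
By minimality, for every $g\notin\fq$ there exists
\begin{equation}\label{eq:dense}
\fp\in\Sigma_c(z)\quad\text{with}\quad\fp\supsetneq\fq\quad\text{and}\quad g\notin\fp.
\end{equation}
Since $k$ is perfect, $V(\fq)$ is generically smooth.
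We may thus choose $g\notin\fq$ and \'etale coordinates $u_1,\dots,u_a,v_1,\dots,v_b$ on $S_g$ such that $\fq S_g=(v_1,\dots,v_b)$.
Set
\[
v=\prod_{j=1}^bv_j^{q-1},\qquad\tau=\prod_{j=1}^b\partial_{v_j}^{(q-1)}.
\]
The vector space $E_\fq/\fq E_\fq$ has dimension $<q$ over the residue field of $\fq$.
For each $i$, the $q$ elements $\partial_{u_i}^{(r)}\tau z$ with $0\leq r<q$ are therefore linearly dependent in it.
Divide a dependence relation by its last nonzero coefficient and lift the coefficients.
After replacing $g$ by a multiple outside $\fq$, we obtain for each $i$ a monic operator $P_i$ in $u_i$, of some order $r_i$, such that
\begin{equation}\label{eq:relation}
P_i\tau z\in\fq E_g.
\end{equation}

Now take $\fp$ as in~\eqref{eq:dense}, and a quotient $\bar E=D_c\bar z$ of $E$ with $\Ann_S(\bar z)=\fp$.
The annihilator of $\bar z\in\bar E_g$ is $\fp S_g$.
The elements $v_j^q$ are central and kill $\bar z$, so they kill $\bar E_g$.
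Hence $v\fq\bar E_g=0$.
By Lemma~\ref{lemma:monic}, applied once for each $v_j$, we have $v\tau\bar z=\pm\bar z$.
Since $v$ commutes with $P_i$, multiplying~\eqref{eq:relation} by $v$ gives
\[
P_i\bar z=0,\qquad 1\leq i\leq a.
\]

Because $k$ is perfect, the differentials $dh$ with $h\in\fp$ span a space of dimension $\operatorname{ht}\fp$ over the residue field of $\fp$.
As $\operatorname{ht}\fp>b$, they do not all lie in the span of $dv_1,\dots,dv_b$.
So there are $h\in\fp$ and $i$ with $\partial h/\partial u_i\notin\fp S_g$.
But Lemma~\ref{lemma:monic} gives $(\partial h/\partial u_i)^{r_i}\bar z=0$, which is a contradiction.
\end{proof}

\begin{ex}
The bound in Proposition~\ref{prop:wronskian} is sharp.
Let $n=1$ and $z=1\in D_c$.
Then $D_cz$ is free of rank exactly $q$ over $S$, and the quotients $D_c/D_c(t-\beta)$ show that $\Sigma_c(z)$ contains $(t-\beta)$ for every $\beta\in k$.
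\end{ex}

\section{Associated primes on spherical varieties}\label{sec:spherical}

\subsection{Main result}\label{sub:main}

Let $A$ be a commutative $G$-algebra.
A \emph{$(G,A)$-module} is an $A$-module $M$ with a $G$-module structure such that $A\otimes M\to M$ is equivariant.
We do not assume that $M$ is finitely generated.

For $f\in A$, the group $G$ usually does not act on $M_f$, but $\Dist(G)$ does.
Indeed, let $J\subset k[G]$ be the ideal of the identity.
The coaction sends $f$ to $f\otimes1$ plus a nilpotent element of $A\otimes k[G]/J^r$, and this is a unit in $A_f\otimes k[G]/J^r$.
Hence the coaction on $M$ extends uniquely to compatible maps
\begin{equation}\label{eq:coaction}
M_f\longrightarrow M_f\otimes k[G]/J^r,\qquad r\geq1.
\end{equation}
The resulting action of $\Dist(G)$ commutes with further localization.
Note that $q$th powers in $A$ are $G_c$-invariant for $q=p^c$, so that
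\begin{equation}\label{eq:fraction}
\xi(y/f^{jq})=\xi(y)/f^{jq},\qquad \xi\in\Dist(G_c),\quad y\in M.
\end{equation}
We call an $A$-submodule of $M_f$, or of a finite direct sum of such localizations, \emph{stable} if it is preserved by $\Dist(G)$.

\begin{theorem}\label{thm:main}
Suppose that $p>\kappa(G)$, and let $A$ be a spherical $G$-algebra.
For each $f\in A$ there is a finite set $\Sigma_f\subseteq\Spec A$ such that
\[
\Ass_A(M_f/N)\subseteq\Sigma_f
\]
for every $(G,A)$-module $M$ and every stable submodule $N\subseteq M_f$.
\end{theorem}

The proof occupies the next three subsections.
We first record the application to local cohomology.

\begin{corollary}\label{cor:lc}
Suppose that $p>\kappa(G)$, and let $A$ be a spherical $G$-algebra.
For each ideal $I\subseteq A$ there is a finite set $\Sigma_I\subseteq\Spec A$ containing $\Ass_AH^i_I(M)$ for all $i$ and all $(G,A)$-modules $M$.
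In particular, each $H^i_I(M)$ has closed support.
\end{corollary}

\begin{proof}
Choose generators $f_1,\dots,f_r$ of $I$.
For $\Lambda\subseteq\{1,\dots,r\}$ put $f_\Lambda=\prod_{j\in\Lambda}f_j$, and let $\Sigma_I=\bigcup_\Lambda\Sigma_{f_\Lambda}$.
The \v{C}ech complex has terms $\check C^i=\bigoplus_{|\Lambda|=i}M_{f_\Lambda}$, and its differentials commute with $A$ and $\Dist(G)$.
Thus $H^i_I(M)$ embeds in the quotient of $\check C^i$ by a stable submodule.
Any such quotient is filtered by the images of the partial direct sums, with sections $M_{f_\Lambda}/N_\Lambda$ for stable submodules $N_\Lambda$.
By Theorem~\ref{thm:main}, its associated primes lie in $\Sigma_I$.
Finally, the support of any $A$-module is the union of the sets $V(\fp)$ over its associated primes $\fp$.
\end{proof}

\begin{rem}\label{rem:poly}
The corollary applies equally to $M[z_1,\dots,z_r]$ and any ideal of $A[z_1,\dots,z_r]$, since this algebra is spherical for $G\times\mathbb G_m^r$, and $\kappa$ is unchanged.
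It also holds for iterated local cohomology, since localizations of stable submodules are stable by~\eqref{eq:fraction}.
\end{rem}

\subsection{Adjoining parameters}

Multiplication by $A$ does not commute with $\Dist(G)$.
We get around this by embedding $\Spec A$ as a graph, which moves the associated primes to a polynomial ring on which $G$ acts trivially.

Let $S=k[t_1,\dots,t_n]$ and $D$ be as in Section~\ref{sub:level}, and write $A[t]=A\otimes S$ and $M[t]=M\otimes S$.
Let $F\in A[t]$.
For $q=p^c$, multiplication by $F^q$ on $M[t]$ commutes with both $\Dist(G_c)$ and $D_c$.
Hence $M[t]_F$ carries commuting actions of $\Dist(G)$ and $D$.
We call a subspace $\NN\subseteq M[t]_F$ \emph{admissible} if it is preserved by both; in particular, it is an $S$-submodule.
For $x\in M[t]_F$ we write
\[
(\NN:x)\coloneqq\{g\in S\mid gx\in\NN\}.
\]

\begin{prop}\label{prop:param}
Suppose that $p>\kappa(G)$, let $A$ be a spherical $G$-algebra, and let $F\in A[t]$.
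Only finitely many prime ideals of $S$ have the form $(\NN:x)$, where $M$ is a $(G,A)$-module, $\NN\subseteq M[t]_F$ is admissible, and $x\in M[t]_F$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:param}]
Choose algebra generators $a_1,\dots,a_n$ of $A$, and let $\theta:S\to A$ send $t_j$ to $a_j$.
Put $h_j=t_j-a_j$, $h=h_1\cdots h_n$, and $F=fh$.
Then $M[t]_F=\bigoplus_{b\in\Z^n}M_f\,h_1^{b_1}\cdots h_n^{b_n}$.
Given a stable submodule $N\subseteq M_f$, set
\[
\NN=N[t]_h+\sum_{j=1}^nM[t]_{fh/h_j}\subseteq M[t]_F.
\]
The first summand is the increasing union of the subspaces $h^{-p^c}N[t]$, which are preserved by $\Dist(G_c)$ and $D_c$.
The other summands are localizations of $M[t]$.
Hence $\NN$ is admissible.
We have
\[
M[t]_F/\NN=\bigoplus_{b_1,\dots,b_n\leq-1}(M_f/N)\,h_1^{b_1}\cdots h_n^{b_n},
\]
and each $t_j$ acts on $(M_f/N)h^{-1}$ as $a_j$.
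So if the class of $y\in M_f$ in $M_f/N$ has prime annihilator $\fp$, then $(\NN:y/h)=\theta^{-1}(\fp)$.
Since $\theta$ is surjective and $F$ does not depend on $M$ or $N$, Proposition~\ref{prop:param} leaves finitely many possibilities for $\fp$.
\end{proof}

\subsection{Frobenius descent}

For the rest of this section we fix $F\in A[t]$.
Choose $d\geq1$ such that $F$ has degree $<d$ in each variable.
Choose a finite-dimensional $G$-submodule $A_1\subseteq A$ containing $1$ and the coefficients of $F$, and choose $a>0$ such that $A_1$ has radius $\leq a$.
Let $A_j$ be the span of all products of $j$ elements of $A_1$; it has radius $\leq aj$.

The next lemma shows that, at the cost of changing the module, we may assume that $x$ has a simple pole and a small numerator.
The shrinking of degrees under Frobenius descent is a familiar device (see Blickle's gauge boundedness~\cite{Bl}); here we apply it to weights as well.

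\begin{lemma}\label{lemma:descent}
There is a constant $r_0$, depending only on $G$ and $a$, with the following property.
Let $M$ be a $(G,A)$-module, let $\NN\subseteq M[t]_F$ be admissible, and suppose that $\fp=(\NN:x)$ is prime.
Then there exist a $(G,A)$-module $M'$, an admissible subspace $\NN'\subseteq M'[t]_F$, a finite-dimensional $G$-submodule $V'\subseteq M'$ of radius $\leq r_0$, and an element $y'\in V'[t]$ of degree $<d$ in each variable, such that
\[
\fp=(\NN':y'/F).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a Frobenius power in the denominator.}
Write $x=y_0/F^j$, where the coefficients of $y_0$ lie in a finite-dimensional $G$-submodule $V_0\subseteq M$.
For $Q=p^e\geq j$ we have $x=y_1/F^Q$, where $y_1=y_0F^{Q-j}\in V_1[t]$ and $V_1=A_QV_0$.
Fix $e\geq 1$ so large that $V_1$ has radius $\leq(a+1)Q$ and $y_1$ has degree $<dQ$ in each variable.

\emph{Step 2: an invariant numerator.}
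The $G$-module $\bigoplus_{\mu\in X_e}\St_e\otimes\St_e^*\otimes L(\mu)$ is projective over $G_e$ and maps onto every simple $G_e$-module.
It has radius $\leq r_1Q$, where $r_1$ depends only on $G$.
Some finite direct sum $P$ of copies of this module therefore admits a $G_e$-linear surjection $y:P\to\Dist(G_e)y_1$.
We regard $y$ as an element of $(P^*\otimes V_1)^{G_e}[t]$, of degree $<dQ$ in each variable.
The subspace $P^*\otimes\NN$ of $(P^*\otimes M)[t]_F$ is admissible.
For $g\in S$, we have $gy/F^Q\in P^*\otimes\NN$ if and only if $g\Dist(G_e)x\subseteq\NN$, and this holds if and only if $g\in\fp$.

We replace $M$, $\NN$, and $x$ by $P^*\otimes M$, $P^*\otimes\NN$, and $y/F^Q$.
Thus $x=y/F^Q$ with $y\in V[t]$, where $V=(P^*\otimes V_1)^{G_e}$ is a $G$-submodule of $M^{G_e}$.
It has radius $\leq r_0Q$, where $r_0\coloneqq r_1+a+1$.

\emph{Step 3: the descended module.}
Let $M'$ be the abelian group $M^{G_e}$, on which we let each $f\in A$ (and in particular each scalar) act as $f^Q$.
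Since $G_e$ acts trivially on $M^{G_e}$, the coaction has the form
\[
w\longmapsto\sum_iw_i\otimes\varphi_i^Q,\qquad w,w_i\in M^{G_e},\quad\varphi_i\in k[G];
\]
see~\cite[I.9.5]{Ja}.
The rule $w\mapsto\sum_iw_i\otimes\varphi_i$ then makes $M'$ a $(G,A)$-module.
A vector of weight $Q\nu$ in $M^{G_e}$ has weight $\nu$ in $M'$.
Hence $V$ becomes a $G$-submodule $V'\subseteq M'$ of radius $\leq r_0$.

Define an additive map
\[
\iota:M'[t]_F\longrightarrow M[t]_F,\qquad \frac{w\otimes g}{F^j}\longmapsto\frac{w\otimes g^Q}{F^{jQ}},\qquad w\in M',\quad g\in S.
\]
For $\xi\in\Dist(G_c)$, choose $\tilde\xi\in\Dist(G_{c+e})$ with $\tilde\xi(\varphi^Q)=\xi(\varphi)^Q$ for all $\varphi\in k[G]$.
This is possible because $G$ is smooth, so that the $Q$th power map $k[G_c]\to k[G_{c+e}]$ is injective.
For $z\in M'[t]_F$ and $g\in S$ we have
\[
\iota(gz)=g^Q\iota(z),\qquad
\iota\big(\partial_{t_j}^{(r)}z\big)=\partial_{t_j}^{(rQ)}\iota(z),\qquad
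\iota(\xi z)=\tilde\xi\,\iota(z).
\]
Indeed, these identities hold on $M'[t]$, and they extend to $M'[t]_F$ upon writing $z$ with denominator $F^{p^l}$ for $l$ large.
It follows that $\NN'\coloneqq\iota^{-1}(\NN)$ is admissible.

\emph{Step 4: the descended element.}
Using the operators $\pi_b\in D_e$, write $x=\sum_bt^bx_b$, where $x_b=\pi_b(x)=\pi_b(y)/F^Q$.
Each $\pi_b(y)$ is a polynomial in $t_1^Q,\dots,t_n^Q$ with coefficients in $V$, of degree $<d$ in each $t_j^Q$.
Hence $x_b=\iota(y'_b/F)$ for some $y'_b\in V'[t]$ of degree $<d$ in each variable.
Since $g^Q$ commutes with the $\pi_b$, for $g\in S$ we have
\[
g\in\fp\iff g^Qx\in\NN\iff g^Qx_b\in\NN\text{ for all }b\iff g\in\bigcap_b(\NN':y'_b/F).
\]
A prime ideal which is a finite intersection of ideals equals one of them.
We take $y'$ to be the corresponding $y'_b$.
\end{proof}

The elements $y'$ produced by Lemma~\ref{lemma:descent} all come from a single universal element.
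The module used to construct it is a generalized Schur algebra in the sense of Donkin; see~\cite[II.A]{Ja}.

\begin{lemma}\label{lemma:universal}
There exist a finite-dimensional $G$-module $E$ and an element $y_*\in E[t]$, of degree $<d$ in each variable, with the following property.
Every prime $\fp$ as in Lemma~\ref{lemma:descent} equals $(\NN_*:y_*/F)$ for some admissible subspace $\NN_*\subseteq(E\otimes A)[t]_F$.
\end{lemma}

\begin{proof}
Let $\mathcal J\subseteq\Dist(G)$ be the intersection of the annihilators of all finite-dimensional $G$-modules of radius $\leq r_0$.
We have $\Dist(G)=\Dist(U^-)\Dist(T)\Dist(U^+)$.
The weight spaces of $\Dist(U^\pm)$ are finite-dimensional, and those whose weight has norm $>2r_0$ lie in $\mathcal J$.
The algebra $\Dist(T)$ acts diagonally on all of these modules, through a fixed finite set of characters.
Hence $E_0=\Dist(G)/\mathcal J$ is finite-dimensional, and so it embeds in a finite direct sum of $G$-modules.
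Since $G$ is connected, submodules and homomorphisms of $G$-modules can be tested on $\Dist(G)$~\cite[I.7.15--16]{Ja}.
Thus $E_0$ is a $G$-module.
Moreover, for each vector $w$ in a finite-dimensional $G$-module $V'$ of radius $\leq r_0$, there is a $G$-map $E_0\to V'$ sending $1$ to $w$.

Let $E$ be the direct sum of copies of $E_0$ indexed by $b\in\{0,\dots,d-1\}^n$, with generators $1_b$, and put $y_*=\sum_b1_b\,t^b$.
Given $M'$, $\NN'$, $V'$, and $y'$ as in Lemma~\ref{lemma:descent}, there is a $G$-map $E\to V'$ taking $y_*$ to $y'$.
It extends to a map of $(G,A)$-modules $E\otimes A\to M'$.
Let $\NN_*$ be the preimage of $\NN'$ under the induced map $(E\otimes A)[t]_F\to M'[t]_F$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
Let $E$ and $y_*$ be as in Lemma~\ref{lemma:universal}, and let $C_0$ be the constant given by Proposition~\ref{prop:mult} for $E$ and $a$.
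Since $\kappa(G)<p$, we can fix $c\geq 1$ such that
\begin{equation}\label{eq:key}
d^n\,C_0\,\kappa(G)^c<p^c\eqqcolon q.
\end{equation}
Put $V=E\otimes A_q$ and $z=y_*F^{q-1}\in V[t]$, so that $y_*/F=z/F^q$.
The degree of $z$ in each variable is at most $(d-1)q$.

Write $1=\ep_1+\dots+\ep_l$ as a sum of primitive idempotents in $\Dist(G_c)$.
Then $\Dist(G_c)\ep_i$ is the projective cover of a simple module $L_i$, and Proposition~\ref{prop:mult} gives
\[
\dim\ep_iV=[V:L_i]\leq C_0\,\kappa(G)^c.
\]
Set $z_i=\ep_iz\in(\ep_iV)[t]$.
By Lemma~\ref{lemma:generators} and~\eqref{eq:key}, the module $D_cz_i$ is generated over $S$ by fewer than $q$ elements.
By Proposition~\ref{prop:wronskian}, the set
\[
\Sigma\coloneqq\Sigma_c(z_1)\cup\dots\cup\Sigma_c(z_l)
\]
is finite.
Note that it was constructed from $G$, $A$, and $F$ alone.

Now let $\fp=(\NN:x)$ be a prime as in the statement.
By Lemma~\ref{lemma:universal}, $\fp=(\NN_*:z/F^q)$ for some admissible $\NN_*$.
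The $\ep_i$ preserve $\NN_*$ and commute with $S$ and with $F^q$.
Therefore
\[
\fp=\bigcap_{i=1}^l(\NN_*:z_i/F^q),
\]
and so $\fp=(\NN_*:z_i/F^q)$ for some $i$.
Finally, the map
\[
D_cz_i\longrightarrow(E\otimes A)[t]_F/\NN_*,\qquad w\longmapsto w/F^q+\NN_*,
\]
is $D_c$-linear, and the image of $z_i$ has annihilator $\fp$.
Hence $\fp\in\Sigma_c(z_i)\subseteq\Sigma$.
\end{proof}

\section{Invariants and covariants of the classical groups}\label{sec:classical}

In this section $p$ is odd, $H$ is a classical group with defining representation $V$, and $W$ is a sum of $m$ covectors and $n$ vectors.
We write $m'=\min\{m,\dim V\}$ and $n'=\min\{n,\dim V\}$.
The group $G$ acts on the multiplicity spaces, as listed in Table~\ref{table:data}.
Its Borel subgroup $B$ rescales each vector and adds to it a linear combination of the preceding vectors, and does the same for the covectors.
For each $H$, we first recall the well-known fact that $B\times H$ has a dense orbit on $W$.

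\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
$H$ & $W$ & $G$ & $\kappa(G)$\\
\hline
$\GL(V)$, $\SL(V)$ & $V^{*m}\oplus V^n$ & $\GL_m\times\GL_n$ & $m!\,n!\,2^{\binom m3+\binom n3}$\\
\hline
$\Or(V)$, $\SO(V)$ & $V^n$ & $\GL_n$ & $n!\,2^{\binom n3}$\\
\hline
$\Sp(V)$ & $V^n$ & $\GL_n$ & $n!\,2^{\binom n3}$\\
\hline
\end{tabular}
\medskip
\caption{The commuting group $G$ and the bound on the characteristic.}
\label{table:data}
\end{table}

\subsection{The general and special linear groups}\label{sub:GL}

By symmetry, assume that $m\leq n$.
For a general point $(v_1^*,\dots,v_m^*,v_1,\dots,v_n)$, the first $m'$ covectors are independent, the first $n'$ vectors are independent, and the leading principal minors of $[v_i^*(v_j)]$ of size $\leq m'$ are nonzero.
By Gaussian elimination, $B$ moves this point to one with $v_i^*(v_j)=\delta_{ij}$ for $i\leq m'$ and $j\leq n'$, and with all remaining vectors and covectors zero.
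The vectors $v_1,\dots,v_{n'}$ then extend to a basis of $V$ whose dual basis begins with $v_1^*,\dots,v_{m'}^*$.
All such points are conjugate under $\GL(V)$, so $B\times\GL(V)$ has a dense orbit.
The scalars in $\GL(V)$ act on $W$ as elements of $B$, so this is also an orbit of $B\times\SL(V)$.

\subsection{The orthogonal and special orthogonal groups}

By the Gram--Schmidt process, $B$ moves a general point of $V^n$ to one in which $v_1,\dots,v_{n'}$ are orthonormal and the remaining vectors are zero.
By Witt's theorem, all such points are conjugate under $\Or(V)$.
The resulting dense orbit is a union of at most two orbits of $B\times\SO(V)$, and one of these is dense because $W$ is irreducible.

\subsection{The symplectic group}\label{sub:Sp}

For a general point of $V^n$, the first $n'$ vectors are independent, and their Gram matrix has nonzero leading principal Pfaffians.
The symplectic Gram--Schmidt process then shows that $B$ moves this point to one in which $v_1,\dots,v_{n'}$ are the first $n'$ members of a symplectic basis $e_1,e_1',e_2,e_2',\dots$, and the remaining vectors are zero.
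All such points are conjugate under $\Sp(V)$.

\subsection{Main result for modules of covariants}

\begin{theorem}\label{thm:classical}
Let $H$, $W$, and $G$ be as in Table~\ref{table:data}, and suppose that $p>\kappa(G)$.
Let $R=k[W]^H$.
For each ideal $I\subseteq R$ there is a finite set $\Sigma_I\subseteq\Spec R$ such that
\[
\Ass_RH^i_I\big((k[W]\otimes U)^H\big)\subseteq\Sigma_I
\]
for all $i$ and all rational $H$-modules $U$.
In particular, each $H^i_I(R)$ has finitely many associated primes.
\end{theorem}

\begin{proof}
Since $H$ is reductive, $R$ is a finitely generated domain.
The map $W\to\Spec R$ is dominant, $G$-equivariant, and constant on $H$-orbits.
It therefore sends the dense $(B\times H)$-orbit found in Sections~\ref{sub:GL}--\ref{sub:Sp} onto a dense $B$-orbit.
Thus $R$ is a spherical $G$-algebra.
Because the actions of $G$ and $H$ commute, $(k[W]\otimes U)^H$ is a $(G,R)$-module, and Corollary~\ref{cor:lc} applies.
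\end{proof}

\begin{corollary}\label{cor:det}
Let $k_0$ be any field of characteristic $p$.
Let $A_0$ be the polynomial ring over $k_0$ in the entries of a generic $m\times n$ matrix, a symmetric $n\times n$ matrix, or an alternating $n\times n$ matrix.
Let $G$ be $\GL_m\times\GL_n$ in the first case and $\GL_n$ in the other two, and suppose that $p>\kappa(G)$.
Let $R$ be the quotient of $A_0$ by the ideal of minors (in the alternating case, Pfaffians) of a fixed size, or by any power of this ideal.
Then $\Ass_RH^i_I(R)$ is finite for all $i$ and all ideals $I\subseteq R$.
\end{corollary}

\begin{proof}
Let $k$ be an algebraic closure of $k_0$.
When $\dim V$ is large, the matrix of contractions defines an $H$-invariant, $G$-equivariant map from $W$ onto the relevant space of matrices.
Hence $A=A_0\otimes_{k_0}k$ is a spherical $G$-algebra, and $R\otimes_{k_0}k$ is a $(G,A)$-module.
Local cohomology can be computed over $A_0$, using the preimage of $I$, and it commutes with flat base change.
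So $H^i_I(R)\otimes_{k_0}k$ has finitely many associated primes over $A$, by Corollary~\ref{cor:lc}.
Since $A_0\to A$ is faithfully flat, every associated prime of $H^i_I(R)$ is the contraction of one of these.
\end{proof}

\begin{ex}
Take $H=\GL_3$ and $m=n=4$, so that $R$ is the hypersurface defined by the generic $4\times4$ determinant.
Over $\C$, the module of covariants of highest weight $(2,1,0)$ is the example in~\cite{EH} of a module which is not Cohen--Macaulay.
Here $\kappa(G)=(4!\cdot2^4)^2=147456$.
For every larger prime $p$ and every ideal $I$ of $R[z_1,\dots,z_r]$, Theorem~\ref{thm:classical} and Remark~\ref{rem:poly} give one finite set containing the associated primes of $H^i_I(M[z_1,\dots,z_r])$, for all modules of covariants $M$ at once.
\end{ex}

\section{Beyond classical groups and beyond fields}\label{sec:beyond}

\subsection{Hermitian symmetric pairs}

Consider a parabolic subgroup $K\ltimes P^+$ of a simple algebraic group over $k$, with Levi factor $K$ and abelian unipotent radical $P^+$.
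These are the analogues over $k$ of the Hermitian symmetric pairs in~\cite{EH}.
The closures of the $K$-orbits in $P^+$ generalize the determinantal varieties.

\begin{corollary}\label{cor:hermitian}
Suppose that $p>\kappa(K)$.
Then $\Ass H^i_I(M)$ is finite for every $(K,k[P^+])$-module $M$, every ideal $I\subseteq k[P^+]$, and every $i$.
In particular, this holds when $M$ is the coordinate ring of a $K$-orbit closure in $P^+$.
\end{corollary}

\begin{proof}
By a theorem of R\"ohrle~\cite{Ro}, a parabolic subgroup has finitely many orbits on each closed connected abelian normal subgroup contained in its unipotent radical.
Apply this to the Borel subgroup $B_K\ltimes P^+$, where $B_K$ is a Borel subgroup of $K$.
Since $P^+$ acts trivially on itself, $B_K$ has finitely many orbits on $P^+$.
Thus $k[P^+]$ is a spherical $K$-algebra, and Corollary~\ref{cor:lc} applies.
\end{proof}

For the exceptional pairs $(\mathsf E_6,\mathsf D_5)$ and $(\mathsf E_7,\mathsf E_6)$, formula~\eqref{eq:kappa} gives $\kappa(K)=1920\cdot2^{40}$ and $\kappa(K)=51840\cdot2^{120}$, respectively.

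\subsection{Mixed characteristic}

The following argument is that of~\cite{BBLSZ}, with the distribution algebra in place of the full ring of differential operators.

\begin{theorem}\label{thm:Z}
Let $G_\Z$ be a split reductive group over $\Z$, acting on a finitely generated $\Z$-algebra $A$.
Let $k=\overline{\mathbb F}_p$, and let $G$ be the base change of $G_\Z$ to $k$.
Suppose that $p>\kappa(G)$ and that $A\otimes k$ is a spherical $G$-algebra.
Let $M$ be a $(G_\Z,A)$-module on which $p$ is a nonzerodivisor.
Then for every ideal $I\subseteq A$ and every $i$, only finitely many associated primes of $H^i_I(M)$ contain $p$.
\end{theorem}

\begin{proof}
The primes in question are the associated primes of the kernel of $p$ on $H^i_I(M)$.
By the long exact sequence, this kernel is isomorphic to
\[
Y=\operatorname{coker}\big(H^{i-1}_I(M)\longrightarrow H^{i-1}_I(M/pM)\big).
\]
The construction~\eqref{eq:coaction} works over $\Z$.
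It gives an action of $\Dist(G_\Z)$ on the \v{C}ech complex of $M$ which is compatible with reduction modulo $p$.
Since $G_\Z$ is smooth, $\Dist(G)=\Dist(G_\Z)\otimes k$.
Hence $Y\otimes k$ embeds in the quotient of a term of the \v{C}ech complex of $M\otimes k$ by a stable submodule.
As in the proof of Corollary~\ref{cor:lc}, it has finitely many associated primes.
By faithful flatness of $A/pA\to A\otimes k$, so does $Y$.
\end{proof}

\begin{corollary}\label{cor:Zp}
Let $R$ be a generic determinantal, symmetric determinantal, or Pfaffian ring over $\Z_{(p)}$.
Suppose that $p$ is odd and $p>\kappa(G)$, with $G$ as in Corollary~\ref{cor:det}.
Then $\Ass_RH^i_I(R)$ is finite for all $i$ and all ideals $I\subseteq R$.
\end{corollary}

\begin{proof}
The corresponding ring over $\Z$ is a free abelian group on the standard monomials~\cite{DCP}, and it is an equivariant module over the polynomial ring in the matrix entries.
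By Theorem~\ref{thm:Z} and localization, finitely many associated primes of $H^i_I(R)$ contain $p$.
The others correspond to associated primes of $H^i_I(R\otimes\mathbb Q)$.
These are finite in number by~\cite{Ly93,NB} and faithful flatness, since $R\otimes\C$ is a ring of invariants and hence a direct summand of a polynomial ring.
\end{proof}

\begin{rem}
One cannot replace $\Z_{(p)}$ by $\Z[1/\kappa(G)!]$.
Singh~\cite{Si} showed that a local cohomology module of $\Z[u,v,w,x,y,z]/(ux+vy+wz)$ has $p$-torsion for every prime $p$, and this ring is defined by the Pfaffian of a $4\times4$ alternating matrix.
\end{rem}

\subsection{Small primes}

The hypothesis $p>\kappa(G)$ was used only to bound the right-hand side of~\eqref{eq:m3} by a quantity which is $o(p^c)$.
By Lemma~\ref{lemma:deltac}, Theorem~\ref{thm:main} and its consequences therefore hold whenever
\[
\delta_1<p^{\np+1},
\]
that is, whenever each indecomposable projective $G_1$-module is filtered by fewer than $p$ baby Verma modules.
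We have made no attempt to optimize the constant~\eqref{eq:kappa}.
Our estimates do not reach all primes, however: for $G=\SL_2$ one has $\delta_1=2p$, and the inequality above fails at $p=2$.
We do not know whether Theorem~\ref{thm:main} remains true in every characteristic, even for determinantal rings.

\end{document}
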